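# A Short Proof of the One-Shot Marton Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the one-shot Marton bound with a common message, stated by Yassaee, Aref and Gohari. The proof has no mutual covering step, no change of measure and no matching lemma. The encoder generates the auxiliary variables one after another, which gives a corner point of the region. The rest of the region follows from the same bound when one auxiliary is replaced by a list that hides it among independent copies. The only tools are the law of a minimum of exponential variables and Jensen's inequality in one variable. The resulting bound is stronger than the original and has one parameter fewer. The point-to-point and Gelfand-Pinsker bounds come out as special cases.

## I. Introduction

A one-shot achievability result bounds the probability of correct decoding for a single use of a network. Asymptotic and second order results then follow from limit theorems. The broadcast channel is a demanding case. Coding for one receiver and then for the other reaches only a corner of Marton's region [2], and a single channel use leaves no room for time sharing between corners.

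Verdú [3] obtained one-shot bounds for the corner points. Yassaee, Aref and Gohari [1] reached the whole region using stochastic encoders and decoders. Their central result [1, Theorem 4] includes a common message, although the proof is written only for private messages. Liu, Cuff and Verdú [4] proved a bound of a different form through a one-shot mutual covering lemma, later sharpened in [5]. Li and Anantharam [6, Theorem 5] used a generalized Poisson matching lemma, which introduces logarithmic factors when there is a common message.

We prove [1, Theorem 4] in full, starting from the observation that the corner point is enough. Theorem 1 is the corner point bound for arbitrary auxiliaries. Theorem 2 applies it with a list of $\mathsf J$ samples as the first auxiliary. This multiplies the first receiver's error term by at most $\mathsf J$ and divides the second receiver's dependence penalty by $\mathsf J$.

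The private-message calculation in [1] is not long, so we say exactly what is saved. There the encoder samples from a two-dimensional array of dependent pairs, and the transmitted pair does not have the target law. The analysis needs a change of measure, a three-variable Jensen inequality, and a case split on how two index pairs overlap. None of these occurs here. The one added ingredient is Lemma 1, whose proof is a single integral.

The closest earlier work is [6], and several ideas below are borrowed. Exact sampling by exponential races is the Poisson functional representation of Li and El Gamal [7], used for decoding in [6] and [8]. Drawing $U_2$ from a mixture over a single list of $U_1$'s appears in [4, Lemma 1] and [6, Section VIII]. Averaging unused codewords inside a convex function is the idea of [1]. Our contribution is to treat the list as an ordinary auxiliary variable, and to decode the common and private messages in one race over an ordinary cloud codebook. No index or auxiliary then has to be recovered, which removes both the matching lemmas and the logarithmic factors of [6].

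Section II gives the definitions and Lemma 1. Section III proves the coding theorems for finite alphabets, and Section IV extends them to general alphabets. The source coding and joint source-channel results of [1] are not treated.

## II. Definitions

**Definition 1.** The conditional information density of a pmf $p$ is
$$\imath(x;y|z)=\log\frac{p(x,y|z)}{p(x|z)\,p(y|z)}.$$
Logarithms are in base two, and $\exp$ is the natural exponential.

**Definition 2.** A *clock* is an exponential random variable of mean one. In a *race* among finitely many independent clocks $Z_a$ with rates $\lambda_a\ge0$, clock $a$ finishes at time $Z_a/\lambda_a$, which is infinite if $\lambda_a=0$. The first clock to finish is the winner.

**Lemma 1.** If $\lambda=\sum_a\lambda_a>0$, the winning time is exponential with rate $\lambda$. It is independent of the winner, which is $a$ with probability $\lambda_a/\lambda$.

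*Proof.* The probability that $a$ wins after time $t$ is
$$\int_t^\infty\lambda_ae^{-\lambda_as}\prod_{b\ne a}e^{-\lambda_bs}\,ds=\frac{\lambda_a}{\lambda}e^{-\lambda t}.\qquad\blacksquare$$

In particular, no clock finishes by time $t$ with probability $e^{-\lambda t}$. This also holds when $\lambda=0$.

## III. Multi-terminal channel coding problems

### A. Successive encoding

Consider a channel $q_{Y_1\cdots Y_K|XS}$ whose state $S\sim q_S$ is known to the encoder. The state is needed only for Section III-B. For Marton's bound, $K=2$ and $S$ is constant.

**Definition 3.** In an $(\mathsf M_0,\dots,\mathsf M_K)$-code, the messages $M_k\in[1:\mathsf M_k]$ are uniform and independent of each other and of $S$. A possibly stochastic encoder maps the messages and $S$ to $X$. Decoder $k$ maps $Y_k$ to an estimate of $(M_0,M_k)$. We write $C$ for the event that all decoders are correct.

Fix any pmf of the form $p=q_S\,p_{V_0}\,p_{V_1\cdots V_KX|V_0S}\,q_{Y_1\cdots Y_K|XS}$. Put $H_k=(S,V_1,\dots,V_{k-1})$ and
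$$
\begin{aligned}
\beta_k&=(\mathsf M_k-1)\,2^{-\imath(V_k;Y_k|V_0)}+(\mathsf M_0-1)\mathsf M_k\,2^{-\imath(V_0V_k;Y_k)}\\
&=\frac{(\mathsf M_k-1)\,p(Y_k|V_0)+(\mathsf M_0-1)\mathsf M_k\,p(Y_k)}{p(Y_k|V_0,V_k)}.
\end{aligned}\tag{1}
$$

**Theorem 1.** There is an $(\mathsf M_0,\dots,\mathsf M_K)$-code with deterministic decoders such that
$$\mathsf P[C]\ge\mathbb E_p\prod_{k=1}^K\frac1{1+2^{\imath(V_k;H_k|V_0)}\beta_k}.\tag{2}$$

*Proof.*

*Random codebook generation.* Draw a cloud center $W(m_0)\sim p_{V_0}$ for each $m_0$. Draw a clock $Z_k(m_0,m_k,v)$ for each $k,m_0,m_k$ and each value $v$ of $V_k$. All draws are independent.

*Encoding.* Set $V_0=W(m_0)$. For $k=1,\dots,K$ in turn, race the clocks $Z_k(m_0,m_k,\cdot)$ with rates $p(v|V_0,H_k)$. Let $V_k$ be the winner and $T_k$ the winning time. Send $X\sim p(x|S,V_0,\dots,V_K)$.

*Decoding.* Decoder $k$ races all the clocks $Z_k(\bar m_0,\bar m_k,v)$ with rates $p(v,Y_k|W(\bar m_0))$. It outputs the message pair of the winner.

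*Analysis.* Fix the messages. Each encoding race uses fresh clocks and has total rate one. By Lemma 1, $(S,V_{0:K},X,Y_{1:K})$ has law exactly $p$, and $T_1,\dots,T_K$ are independent mean-one exponentials, independent of this tuple. Let $F$ consist of the tuple and the $T_k$. The other cloud centers and the clocks of wrong message pairs were never used, so they are independent of $F$.

In the race of decoder $k$, the clock chosen by the encoder finishes at time $T_k\rho_k$, where
$$\rho_k=\frac{p(V_k|V_0,H_k)}{p(V_k,Y_k|V_0)}=\frac{2^{\imath(V_k;H_k|V_0)}}{p(Y_k|V_0,V_k)}.$$
Summing over $v$, the clocks of the wrong message pairs have total rate
$$\Lambda_k=(\mathsf M_k-1)\,p(Y_k|V_0)+\mathsf M_k\sum_{\bar m_0\ne m_0}p(Y_k|W(\bar m_0)).$$
Decoder $k$ is correct if none of these finishes by time $T_k\rho_k$. Different decoders have independent clocks, so Lemma 1 gives
$$\mathsf P[C\mid F,W(\cdot)]\ge\exp\Big(-\sum_kT_k\rho_k\Lambda_k\Big).$$

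Given $F$, each $p(Y_k|W(\bar m_0))$ with $\bar m_0\ne m_0$ has mean $p(Y_k)$. Hence $\mathbb E[\Lambda_k|F]$ is the numerator in (1). By convexity of $e^{-x}$,
$$\mathsf P[C\mid F]\ge\exp\Big(-\sum_kT_k\,2^{\imath(V_k;H_k|V_0)}\beta_k\Big).$$
Since $\mathbb E\,e^{-aT_k}=1/(1+a)$, averaging gives (2) for the random code. Some realization of the cloud centers and clocks does at least as well as the average. $\blacksquare$

### B. Point-to-point and Gelfand-Pinsker

Take $K=1$, $V_0=X$, $\mathsf M_0=\mathsf M$ and $\mathsf M_1=1$, with $S$ and $V_1$ constant. By Lemma 1, the decoder averaged over its clocks is the stochastic likelihood decoder of [1]. The bound just proved for the random code is then [1, Theorem 1]:
$$\mathsf P[C]\ge\mathbb E\,\frac1{1+(\mathsf M-1)2^{-\imath(X;Y)}}.$$

Next take $K=1$, $V_1=U$, $X=x(U,S)$, $\mathsf M_0=1$ and $\mathsf M_1=\mathsf M$, with $V_0$ constant. Then
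$$\mathsf P[C]\ge\mathbb E\,\frac1{1+(\mathsf M-1)2^{\imath(U;S)-\imath(U;Y)}}.$$
This is [6, Theorem 2] with $\mathsf M-1$ in place of $\mathsf M$. It implies [1, Theorem 2], because the denominator is at most $(1+\mathsf J^{-1}2^{\imath(U;S)})(1+\mathsf M\mathsf J2^{-\imath(U;Y)})$ for every $\mathsf J>0$.

### C. Broadcast channel (Marton)

Fix a channel $q_{Y_1Y_2|X}$, a pmf $q_{U_0U_1U_2}$ and a function $x(u_0,u_1,u_2)$, and let $q$ denote the resulting joint law. In this subsection, $\beta_k$ is the quantity (1) with $(V_0,V_k)=(U_0,U_k)$, and
$$w=2^{\imath(U_1;U_2|U_0)}.$$

**Theorem 2.** For any positive integers $\mathsf J_1,\mathsf J_2$, there is an $(\mathsf M_0,\mathsf M_1,\mathsf M_2)$-code such that
$$\mathsf P[C]\ge\mathbb E_q\,\frac1{(1+\mathsf J_1\beta_1)\big(1+(1+w/\mathsf J_1)\beta_2\big)}.\tag{3}$$
In particular,
$$\mathsf P[C]\ge\mathbb E_q\,\frac1{\Big(1+\dfrac{w}{\mathsf J_1\mathsf J_2}\Big)\displaystyle\prod_{k=1}^2\Big(1+\mathsf M_k\mathsf J_k2^{-\imath(U_k;Y_k|U_0)}+\mathsf M_0\mathsf M_k\mathsf J_k2^{-\imath(U_0U_k;Y_k)}\Big)}.\tag{4}$$
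For every $\gamma>0$, the error probability of this code is at most $\mathsf P_q[\mathcal B]+6\cdot2^{-\gamma}$. Here $\mathcal B$ is the event that at least one of the following holds:
$$
\begin{aligned}
&\log\mathsf J_1\mathsf J_2-\imath(U_1;U_2|U_0)<\gamma,\\
&\imath(U_k;Y_k|U_0)-\log\mathsf M_k\mathsf J_k<\gamma\quad\text{for some }k\in\{1,2\},\\
&\imath(U_0U_k;Y_k)-\log\mathsf M_0\mathsf M_k\mathsf J_k<\gamma\quad\text{for some }k\in\{1,2\}.
\end{aligned}
$$

**Remark 1.** Inequality (4) and the loosened bound are the two assertions of [1, Theorem 4], with the constant 17 reduced to 6. The stronger bound (3) does not involve $\mathsf J_2$ and has no separate covering factor.

**Remark 2.** If $\mathsf M_0=1$ and $U_0$ is constant, the second term of $\beta_k$ vanishes. The proof then gives (4) without the terms containing $\mathsf M_0$, and the loosened bound with constant 3. This implies [1, Corollary 1], whose constant is 7.

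*Proof.*

*Choice of auxiliaries.* Write $\mathsf J=\mathsf J_1$. Draw $U_0\sim q_{U_0}$, and given $U_0$ draw a list $L=(L_1,\dots,L_{\mathsf J})$ i.i.d. from $q_{U_1|U_0}$. Pick an independent uniform position $N\in[1:\mathsf J]$ and set $U_1=L_N$. Generate $(U_2,X,Y_1,Y_2)$ from $(U_0,U_1)$ according to $q$. Call the resulting law $p$.

The tuple $(U_0,U_1,U_2,Y_1,Y_2)$ has law $q$. Given this tuple and $N$, the entries $L_j$ with $j\ne N$ are still i.i.d. from $q_{U_1|U_0}$. Apply Theorem 1 with constant state and
$$(V_0,V_1,V_2)=(U_0,L,U_2).$$

*Analysis.* The position $N$ is uniform given $(U_0,L)$. Therefore
$$p(Y_1|U_0,L)=\frac1{\mathsf J}\sum_jq(Y_1|U_0,L_j)\ge\frac1{\mathsf J}\,q(Y_1|U_0,U_1),\tag{5}$$
$$A:=2^{\imath(U_2;L|U_0)}=\frac1{\mathsf J}\sum_j\frac{q(U_2|U_0,L_j)}{q(U_2|U_0)}.\tag{6}$$

The numerator in (1) does not involve $V_1$, and $H_1$ is constant. So by (5), the first denominator in (2) is at most $1+\mathsf J\beta_1$. The second denominator is $1+A\beta_2$.

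Now condition on $(U_0,U_1,U_2,Y_1,Y_2,N)$, which fixes $\beta_1$, $\beta_2$ and $w$. In the sum (6), the term $j=N$ equals $w$ and every other term has mean one. The conditional mean of $A$ is thus at most $1+w/\mathsf J$. Since $a\mapsto1/(1+a\beta_2)$ is convex and nonincreasing, (3) follows.

To obtain (4), expand the right side below and use $\mathsf J_2\ge1$:
$$1+\Big(1+\frac w{\mathsf J_1}\Big)\beta_2\le\Big(1+\frac w{\mathsf J_1\mathsf J_2}\Big)(1+\mathsf J_2\beta_2).$$
By (1), each $1+\mathsf J_k\beta_k$ is at most the $k$th factor of the product in (4).

*Deriving the loosened bound.* Outside $\mathcal B$, we have $\mathsf J_k\beta_k\le2\cdot2^{-\gamma}$ and $1+w/\mathsf J_1\le2\mathsf J_2$. Hence, outside $\mathcal B$,
$$\mathsf J_1\beta_1+(1+w/\mathsf J_1)\beta_2\le\mathsf J_1\beta_1+2\mathsf J_2\beta_2\le6\cdot2^{-\gamma}.$$
The claim follows from (3) and the inequality $1-\frac1{(1+a)(1+b)}\le\min\{1,a+b\}$ for $a,b\ge0$. $\blacksquare$

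## IV. General alphabets

Both theorems hold on standard Borel alphabets whenever the information densities in their statements exist as logarithms of Radon-Nikodym derivatives. Lemma 1 is replaced by the following standard consequence of the mapping theorem for Poisson processes [9], used in the same way in [6] and [7].

*Let $(v_i,t_i)$ be a Poisson process with intensity $\nu(dv)\,dt$ on $\mathcal V\times\mathbb R_+$, where $\nu$ is a probability measure. Let $f\ge0$ satisfy $\lambda=\int f\,d\nu\in(0,\infty)$. Then $\min_it_i/f(v_i)$ is exponential with rate $\lambda$. It is independent of the minimizing $v_i$, whose law is $f\,d\nu/\lambda$.*

In Theorem 1, replace each family $Z_k(m_0,m_k,\cdot)$ by such a process with $\nu=p_{V_k|V_0}(\cdot|W(m_0))$, independently given the cloud centers.

- The encoder uses $f(v)=2^{\imath(v;H_k|V_0)}$, which has integral one.
- Decoder $k$ uses $f(v)=2^{\imath(W(\bar m_0),v;Y_k)}$, which has integral $2^{\imath(W(\bar m_0);Y_k)}$. For $\bar m_0\ne m_0$, this integral has conditional mean one given $F$.

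The analysis is then unchanged, with $\rho_k=2^{\imath(V_k;H_k|V_0)-\imath(V_0V_k;Y_k)}$ and with $2^{\imath(W(\bar m_0);Y_k)}$ in place of $p(Y_k|W(\bar m_0))$ for every $\bar m_0$.

In Theorem 2, the identities in (5) and (6) become
$$2^{\imath(U_0L;Y_1)}=\frac1{\mathsf J}\sum_j2^{\imath_q(U_0L_j;Y_1)},\qquad 2^{\imath(U_2;L|U_0)}=\frac1{\mathsf J}\sum_j2^{\imath_q(U_2;L_j|U_0)}.$$
These also show that the densities required by Theorem 1 exist. The rest of the proof is the same.
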